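# A short proof of complete stickiness of nonlocal minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the exterior datum occupies less than half of space at infinity and that $s$ is small. Bucur, Lombardini and Valdinoci proved that an $s$-minimal set in a bounded $C^2$ domain is then either empty in the domain or "dense" in it. We give a short elementary proof of a stronger statement: the set is always empty in the domain. The proof is a single energy comparison, based on a counting inequality for finite arithmetic progressions. It extends to $C^{1,\gamma}$ domains, and we show that the theorem fails for $C^1$ domains.

## 1. Introduction

Let $n\ge1$ and $s\in(0,1)$, and let $\Omega\subset\mathbb R^n$ be bounded and open. All sets are measurable. We write $A^c=\mathbb R^n\setminus A$ and $\omega_n=\mathcal H^{n-1}(S^{n-1})$. Following Caffarelli, Roquejoffre and Savin [CRS], put

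$$
L_s(A,B)=\int_A\int_B\frac{dy\,dx}{|x-y|^{n+s}},\qquad
P_s(E,\Omega)=L_s(E\cap\Omega,E^c)+L_s(E\setminus\Omega,\Omega\setminus E).
$$

A set $E$ is *$s$-minimal in $\Omega$ with exterior datum $E_0\subset\Omega^c$* if $E\setminus\Omega=E_0$, $P_s(E,\Omega)<\infty$, and $E$ minimizes $P_s(\cdot,\Omega)$ among the sets with this datum. The mass of the datum at infinity is

$$
\overline\alpha(E_0)=\limsup_{s\to0^+}\; s\int_{E_0\setminus B_1}\frac{dy}{|y|^{n+s}}.
$$

As in [BLV], minimal sets are taken up to null sets. Thus $E\cap\Omega=\varnothing$ means $|E\cap\Omega|=0$, and $\partial E$ is the measure-theoretic boundary.

### Known results

Dipierro, Savin and Valdinoci [DSV] discovered complete stickiness for small $s$, in the case of a disc with a quadrant as datum. The general result is the main theorem of Bucur, Lombardini and Valdinoci. When $\overline\alpha(E_0)<\omega_n/2$, set

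$$
\beta=\frac{\omega_n-2\overline\alpha(E_0)}4,\qquad
\delta_s=\Big(\frac{\omega_n+\beta}{\omega_n+2\beta}\Big)^{1/s}.
$$

Call $E$ *$\delta$-dense* if $|E\cap B_\delta(x)|>0$ for every ball $B_\delta(x)\Subset\Omega$.

**Theorem BLV** ([BLV, Theorem 1.4]). *Let $\Omega$ be a bounded connected open set with $C^2$ boundary, and let $E_0\subset\Omega^c$ satisfy $\overline\alpha(E_0)<\omega_n/2$. The following hold for minimal sets in $\Omega$ with datum $E_0$.*

*(A) There is $s_1\in(0,s_0]$ such that, for $s<s_1$, every $s$-minimal set $E$ satisfies either (A.1) $E\cap\Omega=\varnothing$, or (A.2) $E$ is $\delta_s$-dense.*

*(B) Either (B.1) there is $\tilde s\in(0,1)$ such that $E\cap\Omega=\varnothing$ for every $s$-minimal set $E$ with $s<\tilde s$, or (B.2) there are $s_k\searrow0$, $\varepsilon_k\searrow0$ and $s_k$-minimal sets $E_k$ such that $\partial E_k$ meets every ball $B_{\varepsilon_k}(x)\Subset\Omega$.*

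Here $s_0=s_0(E_0,\Omega)>0$ is a constant from [BLV, Theorem 1.2]. Its value will not matter.

The proof in [BLV] has four ingredients:

- a uniform lower bound for the fractional mean curvature at points with an exterior tangent ball;
- the Euler–Lagrange inequality of [CRS];
- a sliding-ball argument in the inner parallel sets of $\Omega$;
- an asymptotic density estimate.

The dense alternatives are excluded in [BLV, Theorem 1.7] under the extra hypothesis that $E_0$ misses a neighbourhood of some point of $\partial\Omega$. That proof also uses a boundary Euler–Lagrange inequality, which rests on the obstacle problem studied in [CDS].

These results are presented again in the thesis [L] and the survey [B], and the 2026 paper [BL] quotes them in the same form. Recently, [DPPP] proved a $\Gamma$-convergence expansion of $P_s$ in Lipschitz domains, which identifies the limits of minimizers as $s\to0^+$. Such a limit does not by itself give emptiness for any positive $s$; see Example 5. I know of no earlier proof of Theorem BLV by a different method, and of no result excluding (A.2) and (B.2) in general.

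### What is new

**Theorem 1.** *Let $R\ge1$, let $\Omega\subset B_R$ be a union of open balls of a fixed radius $r>0$, and let $E_0\subset\Omega^c$. For $s\in(0,1)$ put*

$$
\lambda_s=\frac1{1-s}\int_{S^{n-1}}|\theta_1|^{-s}\,d\theta,\qquad
m_s=(1-ns)\,\omega_nR^{-s}-s\int_{E_0\setminus B_R}\frac{dy}{|y|^{n+s}}.
$$

*Then $P_s(E_0,\Omega)<\infty$, and every set $E$ with $E\setminus\Omega=E_0$ satisfies*

$$
P_s(E,\Omega)\ \ge\ P_s(E_0,\Omega)+\frac{2m_s-\lambda_sr^{-s}}{s}\,|E\cap\Omega|. \tag{1}
$$

*Moreover,*

$$
\liminf_{s\to0^+}\,(2m_s-\lambda_sr^{-s})=\omega_n-2\overline\alpha(E_0). \tag{2}
$$

*Hence, if $\overline\alpha(E_0)<\omega_n/2$, there is $\tilde s\in(0,1)$ such that, for all $s<\tilde s$, the unique $s$-minimal set in $\Omega$ with datum $E_0$ is $E_0$ itself.*

**Theorem 1 implies Theorem BLV.** A bounded $C^2$ open set satisfies a uniform interior ball condition: there is $r>0$ with $B_r(p+r\nu(p))\subset\Omega$ for all $p\in\partial\Omega$, where $\nu$ is the inner unit normal. Let $x\in\Omega$ have distance $d$ from $\partial\Omega$. If $d\ge r$, then $B_r(x)\subset\Omega$. If $d<r$, then $x=p+d\nu(p)\in B_r(p+r\nu(p))$, where $p$ is a nearest boundary point. So $\Omega$ is a union of balls of radius $r$. Theorem 1 gives (B.1), and it gives (A.1) with $s_1=\min\{s_0,\tilde s\}$. ∎

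Thus the dense alternatives never occur for small $s$, and $\Omega$ need not be connected. We also obtain [BLV, Theorem 1.7] without its extra hypothesis.

**The idea and its sources.** Dipierro, Figalli, Palatucci and Valdinoci [DFPV] showed that

$$
sP_s(E,\Omega)\to\alpha|\Omega|+(\omega_n-2\alpha)|E\cap\Omega|
$$

for a fixed, sufficiently regular set $E$ whose mass at infinity $\alpha$ exists as a limit. As noted in [B] and [BL], this suggests that minimizers should be empty in $\Omega$. But an additive error $o(1)$ cannot exclude minimizers of small positive volume. One needs an error proportional to $|E\cap\Omega|$, and Lemma 2 provides it.

The lemma is a nonlocal analogue of the trace inequality $\int_{\partial\Omega}|u|\le|Du|(\Omega)+C\int_\Omega|u|$ on smooth domains (see [AG]). Working along lines is a familiar device for fractional Hardy inequalities (Loss and Sloane [LS]). The proof below uses no result from any of the cited papers.

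## 2. Proof of Theorem 1

The function $|\theta_1|^{-s}$ is integrable on $S^{n-1}$ for $s<1$. So $\lambda_s$ is finite, and $\lambda_s\to\omega_n$ as $s\to0^+$ by dominated convergence.

**Lemma 2.** *Let $\Omega$ be a bounded union of open balls of radius $r$. For every $A\subset\Omega$ and $s\in(0,1)$,*

$$
L_s(A,\Omega^c)\ \le\ L_s(A,\Omega\setminus A)+\frac{\lambda_sr^{-s}}{s}\,|A|.
$$

*Proof.* **Step 1: counting.** Fix $h\in\mathbb R^n\setminus\{0\}$. A *string* is a maximal progression $x_j=x_0+jh$, $0\le j<N$, contained in $\Omega$. Maximal means that $x_0-h$ and $x_0+Nh$ are not in $\Omega$. Since $\Omega$ is bounded, each $x\in\Omega$ lies in exactly one string. Let $N_h(x)$ be the number of points of that string; this is a Borel function of $(x,h)$.

A string that starts in $A$ either steps from $A$ into $\Omega\setminus A$ somewhere, or has all its $N$ points in $A$. Hence every string satisfies

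$$
\chi_A(x_0)\ \le\ \sum_{j=0}^{N-1}\chi_A(x_j)\Big(\chi_{\Omega\setminus A}(x_j+h)+\frac1N\Big).
$$

Let $T_N=\{x\in\Omega:\ x-h\notin\Omega,\ N_h(x)=N\}$ be the set of starting points of strings with $N$ points. Integrate the inequality over $x_0\in T_N$ and sum over $N$. The translates $T_N+jh$, with $N\ge1$ and $0\le j<N$, partition $\Omega$. Therefore

$$
\int_A\chi_{\Omega^c}(x-h)\,dx\ \le\ \int_A\chi_{\Omega\setminus A}(x+h)\,dx+\int_A\frac{dx}{N_h(x)}.
$$

Multiplying by $|h|^{-n-s}$ and integrating in $h$ gives

$$
L_s(A,\Omega^c)\ \le\ L_s(A,\Omega\setminus A)+\int_A\int_{\mathbb R^n}\frac{dh}{N_h(x)\,|h|^{n+s}}\,dx. \tag{3}
$$

**Step 2: the length of a string.** Fix $x\in\Omega$ and a ball $B_r(z)\subset\Omega$ containing it. Write $x=z+\rho e$ with $|e|=1$ and $0\le\rho<r$. Write $h=t\theta$ with $|\theta|=1$ and $t>0$. The chord of this ball through $x$ in direction $\theta$ has length

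$$
2\sqrt{r^2-\rho^2\big(1-(e\cdot\theta)^2\big)}\ \ge\ 2r|e\cdot\theta|.
$$

Consider the string through $x$, and let $N=N_h(x)$. The points $x_0-h$ and $x_0+Nh$ are outside $\Omega$ and on opposite sides of $x$, so the chord lies between them. Thus $2r|e\cdot\theta|\le(N+1)t\le2Nt$, and

$$
\frac1{N_h(x)}\le\min\Big\{1,\frac{t}{r|e\cdot\theta|}\Big\}.
$$

For $a>0$ we have $\int_0^\infty\min\{1,t/a\}\,t^{-1-s}\,dt=\frac{a^{-s}}{s(1-s)}$. Polar coordinates therefore give

$$
\int_{\mathbb R^n}\frac{dh}{N_h(x)\,|h|^{n+s}}
\ \le\ \int_{S^{n-1}}\frac{(r|e\cdot\theta|)^{-s}}{s(1-s)}\,d\theta
=\frac{\lambda_sr^{-s}}s.
$$

Inserting this in (3) proves the lemma. ∎

*Proof of Theorem 1.* Lemma 2, applied to $\Omega$ itself, gives $P_s(E_0,\Omega)\le L_s(\Omega,\Omega^c)<\infty$. In particular, every term subtracted below is finite.

Put $A=E\cap\Omega$ and $G=\Omega^c\setminus E_0$. By the definition of $P_s$ and Lemma 2,

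$$
\begin{aligned}
P_s(E,\Omega)-P_s(E_0,\Omega)
&=L_s(A,\Omega\setminus A)+L_s(A,G)-L_s(A,E_0)\\
&=L_s(A,\Omega\setminus A)-L_s(A,\Omega^c)+2L_s(A,G)\\
&\ge 2L_s(A,G)-\frac{\lambda_sr^{-s}}s|A|.
\end{aligned} \tag{4}
$$

For $x\in\Omega$ and $|y|>R$, convexity of $t\mapsto t^{-n-s}$ gives

$$
|x-y|^{-n-s}\ge(|y|+R)^{-n-s}\ge|y|^{-n-s}-(n+s)R\,|y|^{-n-s-1}.
$$

Integrate over $\{|y|>R\}\setminus E_0$, which is contained in $G$. Since $\frac{n+s}{1+s}\le n$, we get

$$
s\int_G\frac{dy}{|x-y|^{n+s}}
\ \ge\ \omega_nR^{-s}-s\int_{E_0\setminus B_R}\frac{dy}{|y|^{n+s}}-s\,\frac{n+s}{1+s}\,\omega_nR^{-s}
\ \ge\ m_s.
$$

So $sL_s(A,G)\ge m_s|A|$, and (4) gives (1).

Since $s\int_{B_R\setminus B_1}|y|^{-n-s}\,dy=\omega_n(1-R^{-s})\to0$, we have

$$
\liminf_{s\to0^+}m_s=\omega_n-\overline\alpha(E_0).
$$

Together with $\lambda_sr^{-s}\to\omega_n$, this proves (2).

Finally, if $\overline\alpha(E_0)<\omega_n/2$, the coefficient of $|E\cap\Omega|$ in (1) is positive for all small $s$. Every competitor with $|E\cap\Omega|>0$ then has strictly larger energy than $E_0$. ∎

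This completes the proof of Theorem 1, and hence of Theorem BLV.

## 3. Less regular domains

Nothing in this section is needed for the proof above. We first show that, with no regularity assumption, a minimizer is confined to an exponentially thin boundary layer.

**Corollary 3.** *Let $\Omega\subset B_R$ be any open set, with $R\ge1$, and let $E_0\subset\Omega^c$ satisfy $\overline\alpha(E_0)<\omega_n/2$. There is $s_*=s_*(n,R,E_0)>0$ such that, for $s<s_*$, every $s$-minimal set $E$ with datum $E_0$ is empty in every ball of radius $\delta_s$ contained in $\Omega$. In particular, up to a null set,*

$$
E\cap\Omega\subset\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\delta_s\}.
$$

*Proof.* Let $U$ be the union of these balls. The set $E$ is $s$-minimal in $U$, because the interactions counted in $P_s(\cdot,\Omega)$ but not in $P_s(\cdot,U)$ involve only points outside $U$. Its datum $E\setminus U$ agrees with $E_0$ outside $B_R$. So (1) holds in $U$, with the same $m_s$ and with $r=\delta_s$. Now

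$$
\liminf_{s\to0^+}\,(2m_s-\lambda_s\delta_s^{-s})
=\omega_n+4\beta-\omega_n\frac{\omega_n+2\beta}{\omega_n+\beta}>3\beta>0.
$$

Hence $|E\cap U|=0$ for all $s$ below a threshold that depends only on $n$, $R$ and $E_0$. ∎

This also recovers the density estimate [BLV, Theorem 1.5], without its finite perimeter hypothesis. Indeed, the measure of the layer tends to $0$, while for fixed $\delta>0$ the function $x\mapsto|\Omega\cap B_\delta(x)|$ has a positive minimum on $\overline\Omega$. So the proportion of $\Omega\cap B_\delta(x)$ occupied by $E$ tends to $0$, uniformly in $x\in\overline\Omega$ and in the minimizer $E$.

**Proposition 4.** *Let $\Omega$ be a bounded open set with $C^{1,\gamma}$ boundary, $0<\gamma\le1$, and let $E_0\subset\Omega^c$ satisfy $\overline\alpha(E_0)<\omega_n/2$. Then, for all small $s$, the unique $s$-minimal set with datum $E_0$ is $E_0$.*

*Proof.* Only the chord estimate in Step 2 changes. Write $\Omega=\{u>0\}$, where $u\in C^1(\mathbb R^n)$, $\nabla u\ne0$ on $\partial\Omega$, and $|\nabla u(x)-\nabla u(y)|\le M|x-y|^\gamma$. Choose $c_0>0$ such that $|\nabla u|\ge c_0$ within distance $c_0$ of $\partial\Omega$.

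If $x\in\Omega$ is within that distance, put $e=\nabla u(x)/|\nabla u(x)|$. For a unit vector $\theta$ with $e\cdot\theta\ge0$,

$$
u(x+t\theta)\ge u(x)+c_0t\,(e\cdot\theta)-Mt^{1+\gamma}>0
\qquad\text{for }0\le t\le\big(c_0\,(e\cdot\theta)/M\big)^{1/\gamma}.
$$

If $e\cdot\theta<0$, use $-\theta$ instead. For all other $x\in\Omega$ we have $B_{c_0}(x)\subset\Omega$, and we take any unit vector $e$.

In both cases, $\Omega$ contains a segment that is parallel to $\theta$, contains $x$, and has length at least $2c|e\cdot\theta|^{1/\gamma}$, where $c=c(\Omega)>0$. So for $s<\gamma$, Lemma 2 and (1) hold with $\lambda_sr^{-s}$ replaced by

$$
\frac{c^{-s}}{1-s}\int_{S^{n-1}}|\theta_1|^{-s/\gamma}\,d\theta.
$$

This quantity also tends to $\omega_n$, and we conclude as before. ∎

**Example 5 (failure for $C^1$ domains).** Let $n\ge2$, write $x=(x',x_n)$, and put $g(t)=t/\log(1/t)$ with $g(0)=0$. Near $0$ this function is convex and $C^1$, and $g'(0)=0$. Let $\Omega\Subset B_R$ be a convex $C^1$ domain that coincides with $\{x_n>g(|x'|)\}$ near the origin. Let $E_0=B_R\setminus\Omega$, so that $\overline\alpha(E_0)=0$. We claim that *$E_0$ is not $s$-minimal for any $s\in(0,1)$.*

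Consider the cap $A=\Omega\cap\{x_n<\varepsilon\}$, which shrinks to the origin as $\varepsilon\to0$. The sets $A$ and $\Omega$ are bounded and convex, so $L_s(A,A^c)$ and $L_s(\Omega,\Omega^c)$ are finite.

Since $|A\setminus(A+h)|=|A\setminus(A-h)|$ for all $h$, the pairs $(x,y)\in A\times A^c$ with $y_n<x_n$ contribute exactly half of $L_s(A,A^c)$. For such pairs, $y\in\Omega^c=E_0\cup B_R^c$. Therefore

$$
\begin{aligned}
P_s(E_0\cup A,\Omega)-P_s(E_0,\Omega)
&=L_s(A,A^c)-2L_s(A,E_0)\\
&\le2\int_A\Big(\int_{B_R^c}\frac{dy}{|x-y|^{n+s}}-\int_{E_0\cap\{y_n>x_n\}}\frac{dy}{|x-y|^{n+s}}\Big)dx.
\end{aligned}
$$

As $x\to0$, the first inner integral stays bounded. The second tends to $+\infty$ by Fatou's lemma, because for some $c,t_0>0$,

$$
\int_{E_0\cap\{y_n>0\}}\frac{dy}{|y|^{n+s}}\ \ge\ c\int_0^{t_0}\frac{g(t)}{t^{2+s}}\,dt=+\infty.
$$

So the energy difference is negative for small $\varepsilon$, which proves the claim.

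Minimizers exist for every exterior datum in a bounded Lipschitz domain [CRS, Theorem 3.2]. In this example they are never empty in $\Omega$. By Corollary 3, they avoid a fixed ball in $\Omega$ for all small $s$. Hence both (A) and (B) fail if $C^2$ is replaced by $C^1$ in Theorem BLV.

## References

[AG] G. Anzellotti, M. Giaquinta, *Funzioni BV e tracce*, Rend. Sem. Mat. Univ. Padova 60 (1978), 1–21.

[B] C. Bucur, *The stickiness phenomena of nonlocal minimal surfaces: new results and a comparison with the classical case*, arXiv:1911.13086.

[BL] C. Bucur, L. Lombardini, *Asymptotics as $s\searrow0$ of the nonlocal nonparametric Plateau problem with obstacles*, arXiv:2604.11520.

[BLV] C. Bucur, L. Lombardini, E. Valdinoci, *Complete stickiness of nonlocal minimal surfaces for small values of the fractional parameter*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 36 (2019), 655–703; arXiv:1612.08295.

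[CDS] L. Caffarelli, D. De Silva, O. Savin, *Obstacle-type problems for minimal surfaces*, Comm. Partial Differential Equations 41 (2016), 1303–1323.

[CRS] L. Caffarelli, J.-M. Roquejoffre, O. Savin, *Nonlocal minimal surfaces*, Comm. Pure Appl. Math. 63 (2010), 1111–1144.

[DFPV] S. Dipierro, A. Figalli, G. Palatucci, E. Valdinoci, *Asymptotics of the $s$-perimeter as $s\searrow0$*, Discrete Contin. Dyn. Syst. 33 (2013), 2777–2790.

[DPPP] L. De Luca, G. Palatucci, M. Piccinini, M. Ponsiglione, *Asymptotics of fractional perimeters and first-order selection of minimizers with prescribed exterior datum*, arXiv:2611.36066.

[DSV] S. Dipierro, O. Savin, E. Valdinoci, *Boundary behavior of nonlocal minimal surfaces*, J. Funct. Anal. 272 (2017), 1791–1851.

[L] L. Lombardini, *Minimization problems involving nonlocal functionals: nonlocal minimal surfaces and a free boundary problem*, PhD thesis, arXiv:1811.09746.

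[LS] M. Loss, C. Sloane, *Hardy inequalities for fractional integrals on general domains*, J. Funct. Anal. 259 (2010), 1369–1379.
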